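\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\w}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hf}{\widehat{\varphi}}
\newcommand{\hp}{\widehat{\psi}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Uncertainty constants, vanishing moments, and the support of wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2009 Lebedeva constructed exponentially decaying wavelets of growing smoothness whose uncertainty constants tend to that of a Meyer wavelet. We describe all limits of real compactly supported orthonormal wavelets with $N\to\infty$ vanishing moments and a prescribed length $L$ of support. In particular, we find the shortest supports that allow convergence to a Meyer wavelet. We prove that the least uncertainty constant for given $N$ and $L$ has the order $(L/(L-2N+2))^{1/4}$, and we find its asymptotics when $N$ and $L-2N$ tend to infinity.
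\end{abstract}

\section{Introduction}

A good orthonormal wavelet should have a short support, many vanishing moments, high smoothness, and a small uncertainty constant (the definitions are in Section \ref{note}). These requirements compete, which leads to the problem
\begin{equation}\label{prob}
\begin{array}{c}
\mbox{\textit{to find the best time-frequency localization of a wavelet}}\\
\mbox{\textit{with $N$ vanishing moments and support of length $L$.}}
\end{array}
\end{equation}
One always has $L\ge 2N-1$, with equality for the Daubechies wavelets \cite{D}. Chui and Wang \cite{ChW} show that the uncertainty constants of these wavelets, and of spline wavelets, are unbounded as the order grows.

Novikov \cite{N1} modifies the Daubechies construction so that the autocorrelation of the scaling function stays localized. The autocorrelation does not depend on the phase of the mask, so this gives no bound for the wavelet itself. Uniform approximation by polynomial masks is studied by Lawton \cite{Law} and, for frames, by Lebedeva \cite{L23}. Uniform convergence of masks, however, does not control the uncertainty constant.

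Lebedeva \cite{L08}, \cite{L09} introduces quasispline wavelets. By the main theorem of \cite{L09}, they decay exponentially, their smoothness tends to infinity, and the time and frequency radii of the scaling and wavelet functions converge to those of a given Meyer system. The construction does not give compact support. The least uncertainty constant within the Meyer family is found by Lebedeva and Protasov \cite{LP}.

In the present paper we replace exponential decay by compact support of asymptotically minimal length, and the Meyer wavelet by an arbitrary real wavelet $\psi$ with finite uncertainty constant (Theorem \ref{main}). Approximation of $\psi$ with $2N/L\to\theta$ is possible if and only if $\hp(\w)=0$ for $|\w|\le2\arcsin\theta$. A second necessary and sufficient condition tells when the smoothness can tend to infinity. For the classical Meyer wavelet the supports need only be $2/\sqrt3$ times as long as those of the Daubechies wavelets.

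Theorem \ref{least} answers problem (\ref{prob}) up to absolute constants for all $N\ge3$ and all $L$. In particular, localization can be preserved as $N\to\infty$ exactly when $\liminf L/N>2$. The answer is asymptotically exact if $N\to\infty$ and $L-2N\to\infty$. For bounded $L-2N$ we obtain only the order $N^{1/4}$, and we do not estimate the rate of convergence in Theorem \ref{main} in terms of $N$.

The restriction on the support comes from the theory of incomplete polynomials of Lorentz \cite{Lor} and Saff and Varga \cite{SV}. The main difficulty is to control the phase of a spectral factor without losing the sharp degree. For this we use, among other things, the rounding method of Beck and Fiala \cite{BF}.

\section{Notations and auxiliary results}\label{note}

Put $\widehat f(\w):=\int_\R f(t)e^{-it\w}dt$ and $\T:=\R/2\pi\Z$. We write $\|\cdot\|$ for the $L_2$ norm over $\R$ or over a period, $H^\tau$ for the Sobolev spaces, $\alpha_f$ for the H\"older exponent of $f$, and $[x]$ for the integer part of $x$.

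\texttt{The time radius} is given by $\Delta_f^2:=\|f\|^{-2}\min_{t_0}\|(t-t_0)f\|^2$. \texttt{The frequency radius} is $\Delta_{\widehat f}$, and \texttt{the uncertainty constant} is $\Delta_f\Delta_{\widehat f}$. It is finite exactly for the nonzero functions of the space $\Sigma$ with the norm
$$\|f\|_\Sigma^2:=\|\widehat f\|^2+\|\w\widehat f\|^2+\|\widehat f\,'\|^2 .$$
Both radii are continuous on $\Sigma\setminus\{0\}$.

By \texttt{a wavelet} we mean a real function $\psi$ such that $2^{j/2}\psi(2^j\cdot-k)$, $j,k\in\Z$, is an orthonormal basis of $L_2(\R)$. Let $W$ be the set of wavelets in $\Sigma$. For $\psi\in W$,
\begin{equation}\label{radii}
\|\,|\hp|'\|^2\le2\pi\Delta_\psi^2\le\|\hp'\|^2,\qquad \Delta_{\hp}^2=\frac{\|\w\hp\|^2}{2\pi}\ge\frac{\pi^2}3,
\end{equation}
where the last inequality follows from $|\hp|\le1$.

Let $W(N,L)$ consist of all $\psi\in W$ that have at least $N$ vanishing moments and are supported in an interval of length $L$. We assume $N\ge3$ and $L\ge2N-1$, so this class contains a Daubechies wavelet. For $0\le\theta\le1$ put
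$$W_\theta:=\{\psi\in W:\ \hp(\w)=0\mbox{ for }|\w|\le2\arcsin\theta\}.$$
Denote by $U(N,L)$ and $U_\theta$ the infima of the uncertainty constant over $W(N,L)$ and $W_\theta$.

\begin{prop}\cite[Chapter 7]{HW}\label{HWp}
A real function $\psi$ with $\|\psi\|=1$ is a wavelet iff, almost everywhere and for all odd $k$,
\begin{equation}\label{char}
\sum_{j\in\Z}|\hp(2^j\w)|^2=1,\qquad\sum_{j\ge0}\hp(2^j\w)\overline{\hp(2^j(\w+2\pi k))}=0 .
\end{equation}
For a wavelet, $D(\w):=\sum_{j\ge1}\sum_k|\hp(2^j(\w+2\pi k))|^2$ is an integer a.e.\ and has mean value $1$. The wavelet comes from a multiresolution analysis iff $D=1$ a.e.
\end{prop}

By (\ref{char}), $\hp(0)=0$ for $\psi\in W$. Thus $W_0=W$.

\texttt{A mask} is a function $m\in H^1(\T)$ with $m(0)=1$, $m(-\w)=\overline{m(\w)}$, and $|m(\w)|^2+|m(\w+\pi)|^2=1$. It defines the functions
$$\hf_m(\w):=\prod_{j\ge1}m(2^{-j}\w),\qquad\hp_m(2\w):=e^{-i\w}\overline{m(\w+\pi)}\,\hf_m(\w).$$
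Convergence of masks in $H^1$ implies locally uniform convergence of these products. We use the following standard facts \cite{D}, \cite{HW}. One has $\Phi_m:=\sum_k|\hf_m(\cdot+2\pi k)|^2\le1$, so $\|f\hf_m\|\le\|f\|$ for periodic $f$. If $\Phi_m=1$, then $m$ is called \texttt{orthogonal}, and $\psi_m$ is a wavelet. A polynomial mask without zeros on $[-\pi/2,\pi/2]$ is orthogonal. In any multiresolution analysis,
\begin{equation}\label{mod}
\begin{gathered}
|\hf(\w)|^2=\sum_{j\ge1}|\hp(2^j\w)|^2=1-\sum_{j\le0}|\hp(2^j\w)|^2,\\
|m(\w+\pi)|^2=\sum_k|\hp(2\w+4\pi k)|^2 .
\end{gathered}
\end{equation}
\texttt{The normalization} $\mathcal Nf:=f\,(|f|^2+|f(\cdot+\pi)|^2)^{-1/2}$ is continuous in $H^1$ near every mask.

\begin{prop}\cite{LR}\label{LRp}
A continuous compactly supported wavelet comes from a multiresolution analysis with a compactly supported orthonormal scaling function.
\end{prop}

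Let $\mathcal P(N,L)$ be the set of polynomials $P$ of degree at most $L$ that are nonnegative on $[-1,1]$, are divisible by $(1+y)^N$, and satisfy $P(y)+P(-y)=1$. If $|m(\w)|^2=P(\cos\w)$ for a polynomial mask $m$, then the convex hulls of the supports of the scaling and wavelet functions have length $\deg P$. So by Proposition \ref{LRp}, every $\psi\in W(N,L)$ has $|m(\w)|^2=P(\cos\w)$ with $P\in\mathcal P(N,L)$.

\texttt{A Meyer mask} $m^M$ with parameter $\w_0\in[\pi/3,\pi/2)$ is understood as in \cite{L09}. We need only that it is an orthogonal mask vanishing for $|\w-\pi|\le\w_0$, and that its scaling function $\varphi^M$ and wavelet $\psi^M$ are band-limited. Thus $\psi^M\in W_{\sin\w_0}$, and $W_\theta\ne\emptyset$ for $\theta<1$.

\section{Basic construction and main theorems}

We begin with two classical weights. The proof is the Sonin--P\'olya argument \cite{Sz}.

\begin{lem}\label{son}
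Let $n_0>N_0\ge1$, let $R$ be the $N_0$-th derivative of the Legendre polynomial of degree $n_0$, and put $v(y):=(1-y^2)^{N_0}R^2(y)$. The maximum of $v$ on $[0,1)$ is attained at a single point $\delta$. It is nondegenerate and lies to the right of all zeros of $R$. If $n_0\to\infty$ and $N_0/n_0\to\theta\in(0,1)$, then $\delta^2\to1-\theta^2$.

Likewise, if $H_k$ is the Hermite polynomial, $k\ge1$, then $e^{-x^2}H_k^2(x)$ has a single maximum point $x_k$ on $[0,\infty)$. It is nondegenerate, lies to the right of all zeros, and $x_k^2/(2k)\to1$.
\end{lem}

\textbf{Proof.} Substitute $y=\tanh x$ in the first case. Both functions have the form $f^2$, where $f''+qf=0$ and $q=n_0(n_0+1)\cosh^{-2}x-N_0^2$ or $q=2k+1-x^2$. In the original variables their logarithms have negative second derivatives. So all local maxima are nondegenerate, and $q>0$ at them. Since $q$ decreases for $x>0$, the function $f^2+f'^2/q$ increases strictly as long as $q>0$. Hence the last local maximum is the largest. The inequality $q>0$ bounds its position from above. Sturm's comparison theorem gives the matching lower bound for the last zero. $\Box$

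We consider two types of sequences of \texttt{weights} $\Omega=\Omega_M$, $M\to\infty$.

\textit{Type I.} Fix $N_0,n_0$, take $\delta$ from Lemma \ref{son}, and put $\Omega(s):=(v(\delta s)/v(\delta))^M$.

\textit{Type II.} Fix $k$. For a sequence of pairs $(N,M)$ with $M/N\to0$ put
$$\delta^2:=\frac{Mx_k^2}{N+Mx_k^2},\qquad\Omega(s):=\Bigl(\frac{1-\delta^2s^2}{1-\delta^2}\Bigr)^N\Bigl(\frac{H_k(x_ks)}{H_k(x_k)}\Bigr)^{2M}.$$

Below, $s$ is complex and $\sigma\in[-1/\delta,1/\delta]$. In both cases $\Omega$ is an even polynomial with real zeros. It satisfies $\Omega(\sigma)\ge0$, is positive on $[1,1/\delta)$, and vanishes at $1/\delta$. In a fixed disc around $1$,
\begin{equation}\label{O1}
\Omega=e^{-Mh_M},\quad h_M(1)=h_M'(1)=0,\quad h_M\to h\mbox{ uniformly},\quad h''(1)>0 .
\end{equation}
Moreover, for some $c_0\in(0,1/2)$ and all large $M$,
\begin{equation}\label{O2}
|\Omega(s)|\le e^{-c_0M(|\sigma|-1)^2}\quad\mbox{if }|s-\sigma|\le c_0\bigl||\sigma|-1\bigr| .
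\end{equation}
For bounded $\sigma$ this follows from (\ref{O1}), Lemma \ref{son}, and compactness. Indeed, for type II the function $|\Omega|^{1/M}$ tends locally uniformly to $|e^{-x_k^2(s^2-1)}H_k^2(x_ks)/H_k^2(x_k)|$. For large $|\sigma|$ put $u=s^2-1$ and $\eta=Mx_k^2/N$. If $c_0$ and $\delta$ are small, then $\re u\ge0.9|u|$ and $\eta|u|\le1.1$. So $\eta^{-1}\log|1-\eta u|\le-\re u+\eta|u|^2/2\le-|u|/3$, which gives (\ref{O2}).

\begin{defi}
\texttt{A profile} is a real polynomial $S$ such that $S(s)+S(-s)=1$ and $S(s)/(1+s)^{24}$ is a polynomial positive on $[-1,1]$. We put $\tS(s):=0$, $S(s)$, $1$ for $\re s<-1$, $|\re s|\le1$, $\re s>1$ respectively.
\end{defi}

An example is $S_0(s)=\mathrm{const}\int_{-1}^s(1-t^2)^{23}dt$. Let $Z$ be an even real polynomial with $Z(1)=1$ and no zeros on $\R$ or in the strip $|\re s|\le2$. It will serve to correct the phase. Put $\Lambda:=\Omega Z$ and
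\begin{equation}\label{P}
\begin{gathered}
I(s):=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{1-S(\zeta)}{\Lambda(\zeta)}\Bigl(\frac1{\zeta-s}-\frac1{\zeta+s}\Bigr)d\zeta,\\
P(\delta s):=p(s):=\tS(s)+\Lambda(s)\bigl(I(s)-M^{-8}s\bigr).
\end{gathered}
\end{equation}
On the lines $\re s=\pm1$ we take the limits of $I$ from the middle strip. Our masks will be spectral factors of $P(\cos\w)$. The rest of the paper is devoted to the following results.

\begin{teo}\label{main}
Let $\psi\in W$, $N_l\to\infty$, $L_l\ge2N_l-1$, and $\theta:=\limsup2N_l/L_l$.
\begin{enumerate}
\item There exist $\psi_l\in W(N_l,L_l)$ with $\psi_l\to\psi$ in $\Sigma$ if and only if $\psi\in W_\theta$.
\item For $\psi\in W_\theta$, they can be chosen with $\alpha_{\psi_l}\to\infty$ if and only if
\begin{equation}\label{rat}
\mbox{for every }\w\in\pi\mathbb Q,\quad\hp(2^j\w)=0\mbox{ for all large }j .
\end{equation}
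If $\liminf2N_l/L_l>\sqrt3/2$, then every choice has $\liminf\alpha_{\psi_l}/N_l>0$.
\item If $\psi=\psi_m\in W_\theta$ for an orthogonal mask $m$, then in items 1 and 2 one can take $\psi_l=\psi_{m_l}$ with polynomial masks $m_l$ such that also $\varphi_{m_l}\to\varphi_m$ in $\Sigma$.
\end{enumerate}
\end{teo}

\begin{cor}
For every Meyer mask there are orthonormal scaling functions $\varphi_N$ and wavelets $\psi_N$ with $N$ vanishing moments, supports of length at most $2N/\sin\w_0$, and smoothness tending to infinity, whose time and frequency radii tend to those of $\varphi^M$ and $\psi^M$. For $\w_0>\pi/3$ the smoothness grows linearly in $N$. If $m^M(\w)\ne0$ for $|\w|<\pi-\w_0$, then convergence in $\Sigma$ is impossible with any constant smaller than $2/\sin\w_0$.
\end{cor}

Passing to a subsequence, one gets smoothness at least $2l$ together with any prescribed rate of convergence in $l$, in particular the rates of \cite[Theorem 1]{L09}.

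\begin{teo}\label{least}
\begin{enumerate}
\item For $0\le\theta<1$ the infimum $U_\theta$ is attained, and $U(N,L)\to U_\theta$ as $N\to\infty$, $2N/L\to\theta$.
\item If $2N/L\to1$ and $L-2N\to\infty$, then
$$U(N,L)\sim\frac{\sqrt{7\pi^3}}8\Bigl(\frac N{L-2N}\Bigr)^{1/4}.$$
\item There are absolute constants $c,C>0$ such that, for all $N\ge3$ and $L\ge2N-1$,
$$c\Bigl(\frac L{L-2N+2}\Bigr)^{1/4}\le U(N,L)\le C\Bigl(\frac L{L-2N+2}\Bigr)^{1/4}.$$
\end{enumerate}
\end{teo}

In all estimates concerning (\ref{P}), \textit{the constants $c,C$ depend neither on $M$ nor on $Z$}. The symbols $O$, $o$ and the words ``for large $M$'' may depend on $Z$. Put $\rho(\sigma):=c_0\max\{||\sigma|-1|,M^{-1/2}\}$.

\begin{lem}\label{pol}
For large $M$, $P$ is a real polynomial of degree $\deg\Lambda+1$, $P(y)+P(-y)=1$, and $P>0$ on $(-1,1]$. In the half-plane $\re s<-1$, the polynomials $p$ and $\Lambda$ have the same zeros with multiplicities. Moreover, $\sup|I|=O(M^{-10})$ and
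\begin{equation}\label{near}
p(s)-\tS(s)=O(M^{-8})\quad\mbox{for }|s-\sigma|\le\rho(\sigma).
\end{equation}
\end{lem}

\textbf{Proof.} Let $s_j$ be the zeros of $\Omega$. By (\ref{O1}), $\sum(1-s_j)^{-1}=0$, $\sum(1-s_j)^{-2}\asymp M$, and $|1-s_j|\ge c$. Since the $s_j$ are real,
$$|\Omega(1+it)|\ge(1+t^2)^{cM},\qquad|\Omega'/\Omega|(1+it)\le CM|t| .$$
As $1-S$ has a zero of order $24$ at $1$, the function $f(t):=((1-S)/\Lambda)(1+it)$ has $H^1$ norm $O(M^{-10})$. Hence $\|\widehat f\|_{L_1}=O(M^{-10})$. So the Cauchy integral of $f$ is $O(M^{-10})$, is continuous up to the line from each side, and has jump $f$.

The jumps of $\tS$ and $\Lambda I$ on $\re s=1$ cancel. The function $\tS+\Lambda I-1/2$ is odd, so it is entire. By its growth and parity, it is a polynomial of degree less than $\deg\Lambda$. Estimate (\ref{near}) follows from (\ref{O1}) and (\ref{O2}), and it gives $p(\sigma)>0$ for $\sigma\ge-1/2$. For $|s|\ge1/2$ we have
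\begin{equation}\label{form}
p=\tS-M^{-8}s\Lambda\,(1+O(M^{-2})).
\end{equation}
This gives the remaining assertions. $\Box$

\section{Choice of a spectral factor}

\begin{lem}\label{sign}
For any $z_1,\dots,z_n\in\mathbb C$ there are signs $\epsilon_j=\pm1$ such that, with an absolute constant $C$,
$$\Bigl|\sum_j\frac{\epsilon_j}{(\zeta-z_j)^q}\Bigr|\le\frac C{\min_j|\zeta-z_j|^q},\qquad q=0,1,2,\quad\zeta\ne z_1,\dots,z_n .$$
\end{lem}

\textbf{Proof.} Equal points can be cancelled in pairs, so let the $z_j$ be distinct. Start with weights $\epsilon_j=0$, and call $z_j$ live while $|\epsilon_j|<1$. Treat the dyadic squares in order of increasing size. As long as a square $Q$ has more than six live points, move their weights along a nonzero vector that annihilates all real polynomials of degree at most $2$ in $\re z$, $\im z$, until one weight reaches $\pm1$.

Nothing happens in very small squares, and each square has at most $24$ live points when its treatment begins. So the change made in $Q$ is a measure on $Q$ of variation at most $48$ that annihilates quadratic polynomials. At the end, round the remaining live weights to $\pm1$.

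Let $F$ be supported in a disc of radius $r=2^i$, with $|F|\le1$ and $|\nabla^3F|\le r^{-3}$. After the squares of side $r$ have been treated, Taylor's formula gives
$$\Bigl|\sum\epsilon_jF(z_j)\Bigr|\le C\sum_{\ell=r,r/2,\dots}(r/\ell)^2(\ell/r)^3\le C .$$
At that moment the disc has at most $C$ live points, so such a bound holds for the final signs too. Apply it to a smooth dyadic decomposition of $(\zeta-z)^{-q}$ around $\zeta$. This proves the cases $q=1,2$. The case $q=0$ follows from $q=1$ as $\zeta\to\infty$. $\Box$

Let $P$ be a real polynomial, positive on $(-1,1]$, with $P(1)=1$ and a zero of order $N$ at $-1$. Write its other zeros as $y_j=(z_j+z_j^{-1})/2$, $|z_j|<1$. Choose signs $\epsilon_j$ that agree on conjugate pairs. For $n\in\Z$ the polynomial
$$m(\w)=e^{in\w}\Bigl(\frac{1+e^{i\w}}2\Bigr)^N\prod_j\frac{1-z_je^{i\epsilon_j\w}}{1-z_j}$$
has real coefficients, and $|m(\w)|^2=P(\cos\w)$. Write $m=|m|e^{i\beta}$ on $(-\pi,\pi)$ with $\beta(0)=0$. Logarithmic differentiation of $m(\w)/m(-\w)$ gives
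\begin{equation}\label{phase}
\begin{gathered}
\beta'=\kappa-\frac12\sum_j\epsilon_jG_j,\\
G_j(\w):=\frac{\sqrt{y_j^2-1}}{y_j-\cos\w}=\frac{e^{i\w}}{e^{i\w}-z_j}+\frac{e^{-i\w}}{e^{-i\w}-z_j}-1 .
\end{gathered}
\end{equation}
Here $\sqrt{y^2-1}$ is analytic off $[-1,1]$ and behaves as $y$ at infinity, and $\kappa=n+(N+\sum\epsilon_j)/2$. We always choose $n$ so that $\kappa\in\{0,1/2\}$. Then $\kappa$ does not depend on the signs.

\begin{lem}\label{bal}
Let $\mathcal F$ be a family of the zeros $y_j$ that is invariant under conjugation. Put $d(\w):=\min\{1,\ \mathrm{dist}(\w,\{\xi\in\mathbb C:\cos\xi\in\mathcal F\})\}$. The signs on $\mathcal F$ can be chosen so that $G:=\sum_{\mathcal F}\epsilon_jG_j$ satisfies $|G|\le C/d$, $|G'|\le C/d^2$, and
\begin{equation}\label{bern}
|m(\w)G(\w)|+\bigl||m|'(\w)\bigr|\le\frac Cr\max_{|\xi-\w|\le r}|P(\cos\xi)|^{1/2}
\end{equation}
for all $|\w|<\pi$ and $0<r\le1$. The constant $C$ is absolute. In particular, if $\mathcal F$ contains all $y_j$, then $|m'(\w)|$ has a bound of the same form.
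\end{lem}

\textbf{Proof.} Apply Lemma \ref{sign} separately to the $z_j$ of the real zeros and of the zeros in the upper half-plane. Give conjugate zeros the same sign. Since $|e^{\pm i\w}-z_j|\ge c\,d(\w)$, the bounds for $G$ and $G'$ follow.

Put $f(\xi):=P(\cos\xi)$ and $A:=\max_{|\xi-\w|\le r}|f|$. If $d<r$, then $f$ has two conjugate zeros at distance $d$ from $\w$, and Jensen's formula gives $f(\w)\le A(d/r)^2$. For $d\ge r$ this is trivial. Thus $|m|/d\le\sqrt A/r$.

Finally, $0\le f(\w+t)\le f(\w)+f'(\w)t+2At^2/r^2$ for real $|t|\le r/2$. Taking $t=\pm\frac r2\sqrt{f(\w)/A}$, we get $|f'(\w)|\le3\sqrt{Af(\w)}/r$. $\Box$

We return to the polynomial (\ref{P}). Its zeros approach the point $s=1$, where $p$ is not small, and Lemma \ref{bal} is insufficient there.

\begin{lem}\label{edge}
For large $M$ there is a family $\mathcal E$ of zeros of $p$ in $|s-1|<1$, invariant under conjugation and containing all zeros with $|s-1|\le c$, with the following property. For suitable signs, $\delta\sum_{\mathcal E}\epsilon_jG_j$ and its derivative with respect to $\sigma=\delta^{-1}\cos\w$ are bounded by $C/(1+|\sigma|)$.
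\end{lem}

\textbf{Proof.} By (\ref{O1}), the function $h_*:=h_M-M^{-1}\log(sZ(s))$ tends to $h$ and has a real critical point $s_*=1+O(1/M)$. Put $t:=\sqrt{h_*(s)-h_*(s_*)}$. This is a conformal coordinate, real and increasing on the real axis. Its inverse is defined and bi-Lipschitz on a disc $|t|\le4r$, with $r$ and the constants independent of $M$ and $Z$. We have
$$M^{-8}s\Lambda(s)=e^{-u},\qquad u:=\lambda+Mt^2,\qquad\lambda=8\log M+o(1).$$
By (\ref{form}),
$$|p-(1-e^{-u})|\le(C|t|^4+M^{-1})(1+|e^{-u}|).$$
On the other hand, $|1-e^{-u}|\ge c(1+|e^{-u}|)\min\{1,\mathrm{dist}(u,2\pi i\Z)\}$.

Put $t(x):=i\sqrt{(\lambda-2\pi ix)/M}$, so that $u=2\pi ix$, and let $s(x)$ be the corresponding value of $s$. Take $r$ small and $J:=[r^2M]$. By Rouch\'e's theorem, each disc $|x-j|<1/(2\pi)$, $|j|\le J$, contains exactly one point $a_j$ with $p(s(a_j))=0$, and
\begin{equation}\label{shift}
|a_j-j|\le C(|t(j)|^4+M^{-1}).
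\end{equation}
The same two inequalities show that every zero with $|t|\le r$ and $\im t>0$ is among the $s(a_j)$. There are no real zeros near $1$. Let $\mathcal E$ consist of the $s(a_j)$ and their conjugates, with the signs $(-1)^j$.

We must estimate $\sum(-1)^jF(a_j)$, where $F(x)$ is $\sqrt{\delta^2s(x)^2-1}/(s(x)-\sigma)$ or its derivative in $\sigma$. Consider the rectangle $\Pi$ given by $|\re x|\le J+1/2$, $|\im x|\le\lambda/(4\pi)$. In it, $|t|<4r$, $|t|^2\asymp(\lambda+|\re x|)/M$, and $\im t\ge|t|/\sqrt2$. Hence $|s(x)-\sigma|\ge c|t|(1+|\sigma|)$. Since $|dt/dx|=\pi/(M|t|)$, we get
$$(1+|\sigma|)|F|\le C|t|^{-2},\qquad(1+|\sigma|)|F'|\le CM^{-1}|t|^{-4}.$$
By (\ref{shift}),
$$(1+|\sigma|)\sum_{|j|\le J}|F(a_j)-F(j)|\le C\sum_{|j|\le J}\bigl(M^{-1}+(\lambda+|j|)^{-2}\bigr)\le C .$$
It remains to use the formula
$$\sum_{|j|\le J}(-1)^jF(j)=\frac1{2i}\oint_{\partial\Pi}\frac{F(x)}{\sin\pi x}\,dx .$$
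On the vertical sides, $|t|\ge c$ and $|\sin\pi x|=\cosh(\pi\im x)$. The horizontal sides have length at most $CM$, and there $|t|^{-2}\le CM$ and $|\sin\pi x|\ge\sinh(\lambda/4)\ge cM^2$. So the integral is at most $C/(1+|\sigma|)$. $\Box$

\section{Convergence of the masks}

The next lemma is the central step. The bounds above confine the error in the phase to a compact set that does not depend on $Z$. So finitely many zeros, chosen in advance, suffice to correct it.

\begin{lem}\label{key}
Fix a profile, a sequence of weights of type I or II, a real continuous function $g$ with compact support, and $\ve>0$. There are a polynomial $Z$ and, for large $M$, polynomial masks $m=|m|e^{i\beta}$ with $|m(\w)|^2=P(\cos\w)$ such that
$$\delta\int_{-\pi}^\pi\Bigl(\frac d{d\w}\Bigl(|m|-\sqrt{\tS(\sigma)}\Bigr)\Bigr)^2+|m|^2\Bigl(\beta'-\frac{g(\sigma)}\delta\Bigr)^2d\w\le\ve,\qquad\sigma=\frac{\cos\w}\delta .$$
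\end{lem}

\textbf{Proof.} \textit{A preliminary factor.} Let all zeros of $Z$ have even multiplicity. Those in the left half-plane are zeros of $p$, and we give them signs that cancel in (\ref{phase}). Use Lemma \ref{edge} for $\mathcal E$ and Lemma \ref{bal} for the family $\mathcal F$ of all remaining zeros. Put $B:=\delta\beta'$.

The map $s=\delta^{-1}\cos\xi$ takes the disc $|\xi-\w|\le\delta\rho(\sigma)/2$ into $|s-\sigma|\le\rho(\sigma)$. For $\sigma\le0$, (\ref{near}) gives $|p|^{1/2}\le C(1+\sigma)_+^{12}+O(M^{-4})$ on the latter disc. So (\ref{bern}) and Lemma \ref{edge} yield
\begin{equation}\label{left}
|mB|+\delta\bigl||m|'\bigr|\le C(1+\sigma)_++\frac{O(M^{-3})}{1+|\sigma|},\qquad\sigma\le0 .
\end{equation}
Fix a small $\gamma>0$ and let $\sigma\ge-1+\gamma$. The zeros in $\mathcal F$ satisfy $|s-\sigma|\ge c_\gamma(1+|\sigma|)$. Near $\sigma=1$ this follows from Lemma \ref{edge}, and elsewhere from (\ref{near}). Thus $d(\w)\ge c_\gamma\delta(1+|\sigma|)$, and
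\begin{equation}\label{right}
|B|+\delta|dB/d\w|\le\frac{C_\gamma}{1+|\sigma|},\qquad\sigma\ge-1+\gamma .
\end{equation}
For these $\sigma$, the polynomial $p-S$ (if $\sigma\le1$) or $p-1$ (if $\sigma\ge1$) is $O(M^{-8})$ on the whole disc $|s-\sigma|\le\rho(\sigma)$. Cauchy's estimate gives $p'(\sigma)-\tS'(\sigma)=O(M^{-7})/(1+|\sigma|)$.

The integrand in the lemma is even. For $0\le\w\le\pi$ we use the variable $x:=(\pi/2-\w)/\delta$ and extend all functions by zero to $x\in\R$. Then $\sigma=\delta^{-1}\sin\delta x$ and $|\sigma|\asymp|x|$. By (\ref{left}) and the last estimate, the first term of the integrand contributes at most $C\gamma^2+o(1)$. The second term contributes $2\|m(B-g)\|^2$, with the norm taken in $L_2(dx)$.

Let $X$ be the interval $\{x:|x|\le\pi/(2\delta),\ \sigma\ge-1\}$ for type I, and $X:=[-1,\infty)$ for type II. Put $E:=(g-B)\mathbf 1_{\{\sigma\ge-1+\gamma\}}$. By (\ref{left}),
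\begin{equation}\label{rest}
\|m(g-B-E)\|\le C\gamma+o(1).
\end{equation}
By (\ref{right}), for large $M$ the functions $E$ lie in a compact set $\mathcal C\subset L_2(X)$ that \textit{does not depend on $Z$}.

\textit{The available corrections.} Let $\re\zeta<-2$ and $\im\zeta>0$. Changing the sign of a pair of zeros $\zeta,\overline\zeta$ adds $\pm T_\zeta$ to $B$, where
$$T_\zeta:=2\re\frac{\sqrt{\delta^2\zeta^2-1}}{\zeta-\sigma}.$$
As $M\to\infty$, this function has a limit $T^0_\zeta$ in $L_2(dx)$. For type I it does not depend on $M$, and for type II the limit is $2\re(i/(\zeta-x))$.

We claim that the integer combinations of the $T^0_\zeta$ are dense in the real space $L_2(X)$. Their closure contains the limits of $[a/t](T^0_{\zeta+te}-T^0_\zeta)$ as $t\to0$, for $a\in\R$ and $e\in\mathbb C$. So it contains the linear span of all directional derivatives of $T^0_\zeta$ in $\zeta$. Suppose a real $f$ is orthogonal to them. Then the analytic function
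$$\sqrt{\delta^2\zeta^2-1}\int_X\frac{f(x)\,dx}{\zeta-\sigma(x)}\quad\mbox{(type I)},\qquad i\int_X\frac{f(x)\,dx}{\zeta-x}\quad\mbox{(type II)}$$
has constant real part on an open set, so it is constant in the upper half-plane. Letting $\zeta\to-1/\delta$ or $\zeta\to i\infty$ respectively, we see that the constant is zero. The Cauchy transform of a real measure thus vanishes, and $f=0$. This proves the claim.

\textit{The choice of $Z$.} Take a finite $\gamma$-net for $\mathcal C$ consisting of integer combinations of the $T^0_\zeta$. Let $n$ bound the moduli of their coefficients. Let $Z$ have zeros of multiplicity $2n$ at $\pm\zeta,\pm\overline\zeta$ for all $\zeta$ that occur. For each large $M$ we can then change signs so as to add to $B$ a combination $T$ with $\|E-T\|_{L_2(X)}\le\gamma+o(1)$. Outside $X$ we have $m\to0$ uniformly, while $\|T\|=O(1)$. With (\ref{rest}) this gives $\|m(B+T-g)\|\le C\gamma+o(1)$. It remains to take $\gamma$ small. $\Box$

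\begin{lem}\label{prof}
Let $0<b<\delta<1$, and let a mask $m$ vanish for $\cos\w\le-b$. Then $m$ is a limit in $H^1$ of masks $\sqrt{\tS(\delta^{-1}\cos\w)}\,e^{i\beta(\w)}$, where $S$ is a profile and $\beta\in C^1[-\pi,\pi]$ is real and odd.
\end{lem}

\textbf{Proof.} Mollify $m$ to get a smooth $f$ that vanishes near the set $\cos\w\le-\delta$. Put $\chi:=(\delta+\cos\w)_+^{12}$. A smooth curve has zero area, so for suitable arbitrarily small $\zeta\in\mathbb C$ the function $f_1:=f/\chi+\zeta$ has no zeros on $[0,\pi]$. Put $\beta:=\arg f_1-\arg f_1(0)$. Extend $\beta$ as an odd function and $|f_1|$ as an even one.

The mask $\mathcal N(\chi|f_1|e^{i\beta})$ is close to $m$. Its squared modulus is a function $S_*(\sigma)$ that vanishes for $\sigma\le-1$ and satisfies $S_*(\sigma)+S_*(-\sigma)=1$. Also, $S_*/(1+\sigma)^{24}$ is smooth and positive on $[-1,1]$. So $S_*=S_0+(1-\sigma^2)^{24}q$ there, with $q$ smooth and odd. Replace $q$ by an odd polynomial close to it in $C^1$. This gives a profile $S$ with $\sqrt S$ close to $\sqrt{S_*}$ in $C^1[-1,1]$. $\Box$

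\section{Convergence of time and frequency radii}

Lemmas \ref{time} and \ref{str} are close to results of Garrig\'os \cite{G}. Lemma \ref{freq} uses the transfer operator approach to Sobolev regularity \cite{E}, \cite{V}. We include proofs of the forms we need.

\begin{lem}\label{time}
For every mask, $\|\hf_m'\|+\|\hp_m'\|\le C(1+\|m'\|)$. If $m_n\to m$ in $H^1(\T)$ and $\varphi_{m_n}\to\varphi_m$ in $H^1(\R)$, then $\varphi_{m_n}\to\varphi_m$ and $\psi_{m_n}\to\psi_m$ in $\Sigma$.
\end{lem}

\textbf{Proof.} In the derivative of the product $\hf=\hf_m$, the $j$-th term is bounded by $2^{-j}|m'\hf|(2^{-j}\w)$. Its norm is at most $2^{-j/2}\|m'\|$. The same applies to $\hp_m$, which proves the first assertion.

Write $\hf_n:=\hf_{m_n}$. Differentiating $\hf(2\w)=m(\w)\hf(\w)$ and subtracting, we get
$$(\sqrt2-1)\|\hf_n'-\hf'\|\le\|m_n'-m'\|+\|m'(\hf_n-\hf)\|+\|m_n-m\|_\infty\|\hf'\| .$$
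The periodization of $|\hf_n-\hf|^2$ is at most $4$ and tends to $0$ in $L_1(\T)$. So the middle term tends to $0$, and $\varphi_{m_n}\to\varphi_m$ in $\Sigma$. The product rule now gives the same for the wavelets. $\Box$

In particular, $\Phi_m$ is continuous, and for an orthogonal mask (\ref{mod}) holds at every $\w\ne0$.

\begin{lem}\label{freq}
Let an orthogonal mask $m$ vanish near $\pi$, let $\varphi_m\in H^\tau$ with $\tau\ge1$, and let $r>\tau$ be an integer. Suppose that masks $m_n$ tend to $m$ in $H^1$, and that $|m_n(\w)|/|\cos(\w/2)|^r\to0$ uniformly near $\pi$. Then for large $n$ the mask $m_n$ is orthogonal and $\varphi_{m_n}\in H^\tau$. Moreover, $\varphi_{m_n}\to\varphi_m$ and $\psi_{m_n}\to\psi_m$ in $\Sigma$.
\end{lem}

\textbf{Proof.} Put $\mathcal T_gf(\w):=(gf)(\w/2)+(gf)(\w/2+\pi)$ and
$$e(\w):=\sin^{2r}\frac\w2,\quad g:=\frac{|m|^2}{(2\cos(\w/2))^{2r}},\quad f_j:=\mathcal T_g^j1,\quad a_j:=\max f_j .$$
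Then $\mathcal T^j_{|m|^2}e=ef_j$, and therefore
\begin{equation}\label{bj}
\begin{split}
b_j:=\int_\T ef_j&=\int_{|\w|\le2^j\pi}e(2^{-j}\w)\prod_{i=1}^j|m(2^{-i}\w)|^2d\w\\
&\ge2^{-r}\int_{2^{j-1}\pi\le|\w|\le2^j\pi}|\hf_m|^2 .
\end{split}
\end{equation}
By orthogonality, $b_j=\int_\R e(2^{-j}\w)|\hf_m|^2d\w$. Dominated convergence gives $b_j=o(4^{-\tau j})$.

The sequence $a_j$ is submultiplicative. We show that $\varrho:=\lim a_j^{1/j}<4^{-\tau}$, and may assume $\varrho>0$. The function $g$ is H\"older continuous of order $1/2$. Changing one factor at a time in the products that form $f_j$, we get
$$|f_j(\w)-f_j(\w')|\le C|\w-\w'|^{1/2}\sum_{i=1}^j2^{-i/2}a_{i-1}a_{j-i}.$$
For infinitely many $j$, the number $a_j(0.9\varrho)^{-j}$ exceeds all the preceding ones. Since $a_{i-1}\le C(1.1\varrho)^i$ and $1.1/0.9<\sqrt2$, the sum is at most $Ca_j$ for these $j$. So $f_j\ge a_j/2$ on an interval of fixed length, and $b_j\ge ca_j\ge c\varrho^j$. Hence $\varrho<4^{-\tau}$.

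Thus $a_{j_0}<4^{-\tau'j_0}$ for some $j_0$ and $\tau'>\tau$. The functions $g_n$ corresponding to $m_n$ tend to $g$ uniformly. So $\mathcal T^j_{g_n}1\le C4^{-\tau'j}$ for all $j$ and all large $n$. Now (\ref{bj}), applied to $m_n$, and locally uniform convergence give $\varphi_{m_n}\to\varphi_m$ in $H^\tau$. Lemma \ref{time} gives convergence in $\Sigma$.

Finally, on $[-\pi,\pi]$ we have $0\le1-\Phi_{m_n}\le\sum_{j\ge1}|m_n(2^{-j}\w+\pi)|^2\le Ce$. The function $1-\Phi_{m_n}$ is fixed by $\mathcal T_{|m_n|^2}$. So it is at most $C\mathcal T^j_{|m_n|^2}e$, which tends to $0$ as $j\to\infty$. $\Box$

\begin{lem}\label{str}
Every $\psi\in W$ has the form $\hp=\nu\hp_m$, where $m$ is an orthogonal mask, $\varphi_m\in H^1$, $\nu\in H^1(\T)$, $|\nu|=1$, and $\nu(-\w)=\overline{\nu(\w)}$.
\end{lem}

\textbf{Proof.} The $\ell_2$-valued functions $\Psi_j(\w):=(\hp(2^j(\w+2\pi k)))_k$ are locally in $H^1$. Since $\psi\in\Sigma$, we have $\sum_n(1+|n|)\max_{[n,n+1]}|\hp|^2<\infty$. So $|\Psi_j|^2\le C2^{-j}$ on each compact subset of $(0,2\pi)$, and $D=\sum_{j\ge1}|\Psi_j|^2$ is continuous there. By Proposition \ref{HWp}, $D=1$, and $\psi$ has a scaling function $\varphi$. Each $\Psi_j$, $j\ge1$, is a multiple of the unit vector $V(\w):=(\hf(\w+2\pi k))_k$.

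We may multiply $\hf$ by any periodic unimodular function. Near each point of $(0,\pi]$ we can thus take $V=\Psi_j/|\Psi_j|$ for some $j$. Near $0$ we can take $\hf=(1-\sum_{j\le0}|\hp(2^j\w)|^2)^{1/2}$. This function is in $H^1$ near $0$, because the derivative of the $j$-th term has norm at most $C2^{j/2}$. On overlaps away from $0$, these choices differ by unimodular $H^1$ factors. Interpolating their arguments, we glue the choices on $[0,\pi]$ without changing them near $0$ and $\pi$. Then we put $\hf(-\w):=\overline{\hf(\w)}$. As $\psi$ is real, this agrees with the choices at $0$ and $\pi$. So $\hf$ is locally in $H^1$ outside $2\pi\Z\setminus\{0\}$, and $\hf(0)=1$.

Write $\hf(2\w)=m(\w)\hf(\w)$ and $\hp(2\w)=m_1(\w)\hf(\w)$. Dividing by $\hf$ near a point where it does not vanish, we see that $m_1\in H^1(\T)$ and that $m$ is in $H^1$ away from $\pi$. Near $\pi$ use the identity $(m\overline{m_1})(\w)+(m\overline{m_1})(\w+\pi)=0$ and $|m_1(\pi)|=1$. So $m$ is a mask and $\varphi=\varphi_m$. The required factor is given by $\nu(2\w)=e^{i\w}(m_1(\w)m(\w+\pi)-m_1(\w+\pi)m(\w))$. By (\ref{mod}), $\varphi\in H^1$. $\Box$

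By \texttt{a cycle} we mean a periodic orbit of $\w\mapsto2\w$ on $\T$ other than $\{0\}$.

\begin{lem}\label{cyc}
For $\psi$ and $m$ as in Lemma \ref{str}, condition (\ref{rat}) holds iff $m$ has a zero on every cycle. If $\psi$ has compact support and $|m|\ge q>0$ on some cycle, then $\alpha_\psi\le\log_2(1/q)$.
\end{lem}

\textbf{Proof.} Let $\w\in\pi\mathbb Q\setminus\{0\}$. The sequence $2^j\w$, $j\in\Z$, either contains an odd multiple of $\pi$ or eventually runs through a cycle. So zeros on all cycles imply (\ref{rat}).

Conversely, let $|m|\ge q>0$ on a cycle. As $\Phi_m=1$, a point of the cycle has a representative $\w\in\pi\mathbb Q$ with $\hf_m(\w)\ne0$. Then
$$\sum_{i>j}|\hp(2^i\w)|^2=|\hf_m(2^j\w)|^2\ge q^{2j}|\hf_m(\w)|^2,\qquad j\ge0 .$$
So (\ref{rat}) fails. If $\psi$ has compact support, then $\hp(\xi)=O(|\xi|^{-\alpha})$ for all $\alpha<\alpha_\psi$, and the last assertion follows. $\Box$

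\begin{lem}\label{red}
Let $\psi\in W_\theta$. Up to a sign and an integer shift, $\psi$ is a limit in $\Sigma$ of wavelets $\psi_m\in W$, where each $m$ is an orthogonal mask vanishing on an interval $|\w-\pi|\le a$ with $\arcsin\theta<a<\pi/2$. Under (\ref{rat}), the $\varphi_m$ can be taken band-limited. If $\psi=\psi_{m^0}$ for an orthogonal mask $m^0$, then no sign or shift is needed, and also $\varphi_m\to\varphi_{m^0}$ in $\Sigma$.
\end{lem}

\textbf{Proof.} \textit{Removing $\nu$.} After a change of sign and an integer shift, $\nu=e^{ih}$ with $h\in H^1(\T)$ real and odd. By approximation we may assume that $h=\sum h_n\sin n\w$ is a finite sum. Put $f:=\sum f_n\sin n\w$, where $f_n:=-\sum_{j\ge0}2^jh_{2^jn}$. Then $f(\w)+f(\w+\pi)-f(2\w)=h(2\w)$. Multiplying $m$ by $e^{i(f(2\w)-f(\w))}$ multiplies $\hf_m$ by $e^{if}$ and $\hp_m$ by $e^{ih}$. So we may assume $\psi=\psi_m$. By (\ref{mod}), $|\hf_m(\w)|=1$ for $|\w|\le\arcsin\theta$. Hence $m(\w+\pi)=0$ for these $\w$. In particular, $\theta<1$.

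\textit{Opening a gap when $\theta=0$.} For $0<a<\pi/4$ let $\chi_a$ equal $0$ for $|\w-\pi|\le a$, equal $1$ for $|\w-\pi|\ge2a$, and be linear in between. Put $m_a:=\mathcal N(\chi_am)$. Since $m(\pi)=0$, we have $\|\chi_a'm\|^2\le4\int_{|\w-\pi|\le2a}|m'|^2$. So $m_a\to m$ in $H^1$ as $a\to0$.

To compare the frequency radii we use the Markov chain of a mask (see \cite{Gu}). It starts at $x\in\T$ and passes from a point to one of its two halves $t$ with probability $|m(t)|^2$. For $\xi\in x+2\pi\Z$, the path $(2^{-j}\xi)_{j\ge0}$ has probability $|\hf_m(\xi)|^2$. As $\Phi_m=1$, almost every path has this form.

We have $|m_a(t)|\le|m(t)|$ for $|t-\pi|<2a$. The chain of $m_a$ is obtained by redirecting each step to such a point $t$ to the point $t-\pi$, with probability $1-|m_a(t)/m(t)|^2$. After the first redirection, say at time $n$, the new chain stays in $[-2a,2a]$ and is halved forever. So its path corresponds to $\xi'=2^n(t-\pi)$, and $|\xi'|\le2^{n+1}a\le2^n(\pi-2a)\le|\xi|$. Therefore $\Phi_{m_a}=1$ and $\|\w\hf_{m_a}\|\le\|\w\hf_m\|$. Together with pointwise convergence, this gives $\varphi_{m_a}\to\varphi_m$ in $H^1$, and Lemma \ref{time} applies.

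\textit{Enlarging the zero set.} Now $m$ vanishes near $\pi$, and no zero of the original mask has been lost. The masks $\mathcal N(m(1-\ve/|m|)_+)$ tend to $m$ in $H^1$ as $\ve\to0$. Indeed, the removed part has derivative at most $|m'|\min\{1,\ve/|m|\}$, and $m'=0$ a.e.\ on $\{m=0\}$. By Lemma \ref{freq} we may replace $m$ by such a mask. For some $\gamma\in(0,1)$, it vanishes on the closed $\gamma$-neighbourhood of the original zero set. This gives the required $a$.

\textit{Compact support of $\hf_m$.} Assume (\ref{rat}), and suppose that $\hf_m(\w)\ne0$ with $|\w|\ge2^n\pi$ and $n>2\pi/\gamma$. Put $\xi_j:=2^{-j}\w$. None of $\xi_1,\dots,\xi_n$ is within $\gamma$ of $2\pi\Z$, since otherwise a later $\xi_j$ would be within $\gamma$ of an odd multiple of $\pi$. Two of these points, $\xi_j$ and $\xi_{j-q}=2^q\xi_j$, are within $\gamma$ of each other on $\T$. So there is $x\in2\pi(2^q-1)^{-1}\Z$ with $|\xi_{j-i}-2^ix|\le\gamma$ for $0\le i<q$. The orbit of $x$ is a cycle. By Lemma \ref{cyc}, $m(\xi_{j-i})=0$ for some such $i$, a contradiction. $\Box$

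\section{The length of the support and the growth of the smoothness}

Polynomials in $\mathcal P(N,L)$ have odd degree, so we may assume $L=2N-1+2K$ with an integer $K\ge0$. Put
$$n:=N+K,\qquad\vartheta:=\frac{N-1}n,\qquad b:=\sqrt{1-\vartheta^2}.$$
Then $K+1\le nb^2\le2(K+1)$. The next lemma is a quantitative form of Lorentz's theorem \cite{Lor} for $P'$.

\begin{lem}\label{lor}
Let $m$ be a mask with $|m(\w)|^2=P(\cos\w)$, $P\in\mathcal P(N,L)$.
\begin{enumerate}
\item If $0<a<\arcsin\theta$, $2N/L\ge\theta$, and $N\ge N_1(a,\theta)$, then $|m(\w)|\le|\cos(\w/2)|^{\gamma N}$ for $|\w-\pi|\le a$, where $\gamma=\gamma(a,\theta)>0$.
\item If $2N/L\ge\theta>\sqrt3/2$ and $N\ge N_1(\theta)$, then $|\hf_m(\w)|$ and $|\hp_m(\w)|$ are at most $\min\{1,(C/|\w|)^{cN}\}$, where $c,C>0$ depend only on $\theta$.
\item If $b\le1/2$ and $\lambda>0$, then, with an absolute constant $C$,
$$\int_{(1+\lambda)b\le|y|\le1}|P'|\le C(K+1)^3e^{-(K+1)\lambda^2}\int_{-b}^b|P'| .$$
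\end{enumerate}
\end{lem}

\textbf{Proof.} The polynomial $P'$ is even, so $P'=(1-y^2)^{N-1}Q$ with $\deg Q\le2K$. The function
$$V(y):=\re\int_b^y\frac{2\sqrt{t^2-b^2}}{1-t^2}\,dt$$
is single-valued and harmonic off $[-b,b]\cup\{\pm1\}$, and it vanishes on $[-b,b]$. Up to bounded terms, it equals $-\vartheta\log|y\mp1|$ near $\pm1$ and $-2\log|y|$ near infinity. So $\log|P'|+nV$ is subharmonic and bounded above off $[-b,b]$. By the maximum principle,
\begin{equation}\label{LV}
|P'(\pm y)|\le e^{-nV(y)}\max_{[-b,b]}|P'|,\qquad V(y)\ge(y-b)^2,\qquad b\le y<1 .
\end{equation}

1. For large $N$ we have $b\le b_0<\cos a$ with a fixed $b_0$. So $V(y)\ge c\log(2/(1-y))$ on $[\cos a,1)$. Markov's inequality gives $|P'|\le L^2$ on $[-1,1]$. Integrating (\ref{LV}), we get $P(-y)\le L^2((1-y)/2)^{cN}$. For $y=-\cos\w$ one has $(1-y)/2=\cos^2(\w/2)\le1/2$, and item 1 follows.

2. Fix $a\in(\pi/3,\arcsin\theta)$. By item 1, $|m(\w)|\le(|\cos(\w/2)|/\sin(a/2))^{\gamma N}$ for all $\w$. If $2^{j-1}\pi\le|\w|\le2^j\pi$, then $\prod_{i=1}^j|\cos(2^{-i-1}\w)|\le\sqrt2\,2^{-j}$. Hence $|\hf_m(\w)|\le(\sqrt2\,(2\sin(a/2))^{-j})^{\gamma N}$. It remains to note that $2\sin(a/2)>1$ and $|\hp_m(2\w)|\le|\hf_m(\w)|$.

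3. On a subinterval of $[-b,b]$ of length $b/(K+1)$, the factor $(1-y^2)^{N-1}$ changes by a bounded ratio. Nikolskii's inequality bounds $\max|Q|$ on such an interval by $C(K+1)^2$ times the mean of $|Q|$. So $\max_{[-b,b]}|P'|\le C(K+1)^3b^{-1}\int_{-b}^b|P'|$. Now integrate (\ref{LV}). $\Box$

\medskip
\textbf{Proof of Theorem \ref{main}.} Let $\psi_l\in W(N_l,L_l)$ tend to $\psi$ in $\Sigma$, and let $m_l$, $m$ be the masks from Lemma \ref{str}. Along a subsequence with $2N_l/L_l\to\theta$, item 1 of Lemma \ref{lor} gives $|\hp_l(2\w)|\le|m_l(\w+\pi)|\to0$ for $|\w|<\arcsin\theta$. So $\psi\in W_\theta$. By (\ref{mod}), $|m_l|\to|m|$ uniformly. If (\ref{rat}) fails, Lemma \ref{cyc} shows that $\limsup\alpha_{\psi_l}<\infty$. The assertion on linear growth of the smoothness follows from item 2 of Lemma \ref{lor}.

Conversely, let $\psi\in W_\theta$. Take $\tau=1$ or, under (\ref{rat}), any $\tau\ge1$. By a diagonal argument, it suffices to show that the distance in $\Sigma$ from $\psi$ to $W(N_l,L_l)\cap H^\tau$ tends to $0$. By Lemma \ref{red} we may assume that $\psi=\psi_m$, $\varphi_m\in H^\tau$, and $m=0$ for $|\w-\pi|\le a$, where $\sin a>\theta$.

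By Lemma \ref{son} there is a weight of type I with $N_0/n_0>\theta$ and $\delta>\cos a$. By Lemmas \ref{prof} and \ref{freq} we may further assume that $m=\sqrt{\tS(\sigma)}\,e^{i\beta}$. Apply Lemma \ref{key} with $g(\sigma)=\delta\beta'(\w)$.

Fix an integer $r>\tau$. For each fixed $Z$ we have $p=O(\Omega)$ near $\sigma=-1/\delta$. So $P(\cos\w)/\cos^{2r}(\w/2)\to0$ uniformly on a neighbourhood of $\pi$ that does not depend on $Z$. Let $\ve$ in Lemma \ref{key} tend to $0$, and $Z$ change with it, so slowly that this convergence persists and $\deg Z=o(M)$. We obtain polynomial masks $m_M=|m_M|e^{i\beta_M}$ with
$$|m_M|\to|m|\mbox{ in }H^1,\qquad|m_M|(\beta_M'-\beta')\to0\mbox{ in }L_2 .$$
Since $\beta_M(0)=\beta(0)$, we have $\beta_M\to\beta$ locally uniformly on the arc $\cos\w>-\delta$. Hence $m_M\to m$ in $H^1$.

By Lemma \ref{freq}, $\varphi_{m_M}\to\varphi_m$ and $\psi_{m_M}\to\psi_m$ in $\Sigma$, and these functions are in $H^\tau$ for large $M$. By Lemma \ref{pol}, $\psi_{m_M}$ has $N_0M$ vanishing moments and support of length $2n_0M+o(M)$. Take $M=[N_l/N_0]+1$. Since $N_0/n_0>\theta$, we get $\psi_{m_M}\in W(N_l,L_l)$ for large $l$. In the situation of item 3, every step also approximates the scaling function. $\Box$

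\section{Asymptotics of the least uncertainty constant}

\begin{lem}\label{low}
Let $\psi\in W$ have the mask $m$, and write $|m|=\cos\Theta$, $0\le\Theta\le\pi/2$. Then
$$4\pi\Delta_\psi^2\ge\int_0^\pi\Bigl(1+\frac12|m(2\w+\pi)|^2\Bigr)\Theta'(\w)^2\,d\w .$$
\end{lem}

\textbf{Proof.} Put $\mu:=|m|$, $\mu_1:=\mu(\cdot+\pi)$, and $\phi:=|\hf_m|$. The periodizations of $\phi^2$ and $\phi\phi'$ are $1$ and $0$. Therefore
$$2\|\,|\hp|'\|^2=\|(\mu_1\phi)'\|^2=\|\mu'\|^2+\|\mu_1\phi'\|^2,$$
$$\|\mu_1\phi'\|^2=\frac12\|\mu_1(2\cdot)(\mu\phi)'\|^2\ge\frac12\|\mu_1(2\cdot)\mu'\|^2 .$$
It remains to use (\ref{radii}) and $\mu'^2+\mu_1'^2=\Theta'^2$. $\Box$

\medskip
\textbf{Proof of Theorem \ref{least}.} 1. Theorem \ref{main} gives $\limsup U(N,L)\le U_\theta$.

For $\psi\in W$, (\ref{char}) and Hardy's inequality give $2\log2=\int|\hp|^2|\w|^{-1}d\w\le4\pi\Delta_\psi$. With (\ref{radii}), both radii are thus bounded below. So a sequence $\psi_l\in W$ with bounded uncertainty constants is bounded in $\Sigma$ after integer shifts. A subsequence converges in $L_2$, and its Fourier transforms converge locally uniformly, with $|\hp_l(\w)|^2\le C\min\{|\w|,|\w|^{-1}\}$. Both equations (\ref{char}) pass to the limit, so the limit is a wavelet. By Fatou's lemma, its radii do not exceed the lower limits of the radii.

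Applied to a minimizing sequence in $W_\theta$, this shows that $U_\theta$ is attained. For almost minimizing wavelets in $W(N,L)$, the limit lies in $W_\theta$ by Lemma \ref{lor}. Hence $\liminf U(N,L)\ge U_\theta$.

2. Here $K\to\infty$ and $b^2\sim2K/N\sim(L-2N)/N\to0$. Take any $\psi\in W(N,L)$. By item 1 of Lemma \ref{lor}, $|\hf|$ tends a.e.\ to the indicator of $[-\pi,\pi]$. So $|\hp|$ tends a.e.\ to the indicator of $\pi\le|\w|\le2\pi$. Item 2 of that lemma provides a majorant, and we get $\Delta^2_{\hp}\to7\pi^2/3$. It remains to prove that
\begin{equation}\label{goal}
b\inf_{\psi\in W(N,L)}\Delta_\psi^2\to\frac{3\pi}{64}.
\end{equation}

For the lower bound we may assume that $b\Delta_\psi^2$ is bounded. Fix $\lambda>0$, and let $A$ be the arc of $[0,\pi]$ where $|\cos\w|\le(1+\lambda)b$. Its length is $(2+o(1))(1+\lambda)b$. By Lemma \ref{low} and the Cauchy--Schwarz inequality, $\int_{-b}^b|P'|\le\int_A|\Theta'|\le C$. So item 3 of Lemma \ref{lor} gives $P(-(1+\lambda)b)\to0$. Thus $\Theta$ changes by $\pi/2-o(1)$ along $A$. Also, $|m(2\w+\pi)|\to1$ uniformly on $A$. Lemma \ref{low} now yields
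$$4\pi\Delta_\psi^2\ge\Bigl(\frac32-o(1)\Bigr)\frac{(\pi/2)^2}{2(1+\lambda)b}.$$
Letting $\lambda\to0$ gives the lower bound in (\ref{goal}).

For the upper bound fix $\ve\in(0,1)$ and $k$. There is a profile with
$$2\int_{-1}^1\bigl((\sqrt S\,)'\bigr)^2\le\frac{\pi^2}8+\ve .$$
To find it, apply Lemma \ref{prof} with $\delta=1/2$ to the mask that equals $\sin(\pi(1+\sigma/q)/4)$ for $|\sigma|\le q$ and is $0$ or $1$ elsewhere, where $q<1$ is close to $1$.

Take the weights of type II with $M=[(K-\sqrt K)/k]$. Then $\delta^2/b^2\to x_k^2/(2k)$. Apply Lemma \ref{key} with $g=0$. Eventually $\deg P=2N+2kM+\deg Z+1\le L$, so $\psi_m\in W(N,L)$ by Lemmas \ref{pol} and \ref{lor}. With $A_0:=\{\w:|\cos\w|\le\delta\}$ we have
$$\delta\|m'\|^2\le\frac{\pi^2}8+C\sqrt\ve+o(1),\qquad\delta\int_{\T\setminus A_0}|m'|^2\le\ve,$$
where $C$ is absolute.

Differentiate the product $\hp_m(\w)=e^{-i\w/2}\overline{m(\w/2+\pi)}\prod_{j\ge2}m(2^{-j}\w)$. The exponential gives a term of bounded norm. As in Lemma \ref{time}, the factor with the argument $2^{-j}\w$ gives a term of norm at most $2^{-j/2}\|m'\|$. Replacing $m'$ by $m'\mathbf 1_{A_0}$ in all terms changes the sum by at most $C\sqrt{\ve/\delta}$ in norm. After this replacement, the terms $j=1$ and $j=2$ have disjoint supports. Each term with $j\ge3$ contains a factor $m(2t)$ with $t=2^{-j}\w\in A_0$, which is uniformly $o(1)$. Hence
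$$2\pi\delta\Delta_{\psi_m}^2\le\delta\|\hp_m'\|^2\le\Bigl(\frac12+\frac14\Bigr)\frac{\pi^2}8+C\sqrt\ve+o(1).$$
Letting $\ve\to0$ and $k\to\infty$ completes the proof of (\ref{goal}).

3. If the estimate failed, it would fail along a sequence of pairs $(N,L)$. For bounded $N$ it holds, because $1/2\le U(N,L)\le U(N,2N-1)<\infty$. In view of items 1 and 2, we may pass to a subsequence with $K$ fixed and $N\to\infty$. We must show that $U(N,L)\asymp N^{1/4}$ in this case. The frequency radii are bounded above and below by Lemma \ref{lor} and (\ref{radii}).

Choose $\lambda$ so that the factor in item 3 of Lemma \ref{lor} is at most $1$. Since $\int_{-1}^1|P'|\ge1$, we get $\int_A|\Theta'|\ge1/2$ for the arc $A$ above. Lemma \ref{low} gives $\Delta_\psi^2\ge c/b\ge c\sqrt N$.

For the upper bound take the Daubechies polynomial
$$P(y)=\frac12+c_N\int_0^y(1-t^2)^{N-1}dt,\qquad P(1)=1,\qquad c_N\le C\sqrt N .$$
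It is bounded, uniformly in $N$, in the disc $|y|\le N^{-1/2}$. The same holds in the sectors $|\arg(\pm y)|\le\pi/8$, $|y|\le1.1$, because $|1-y^2|\le e^{-c|y|^2}$ there. Apply Lemma \ref{bal} to all its zeros other than $-1$, with $r=c(|\cos\w|+N^{-1/2})$. We obtain a spectral factor with
$$|m'(\w)|\le\frac C{|\cos\w|+N^{-1/2}},\qquad\|m'\|^2\le C\sqrt N .$$
Then $\psi_m\in W(N,2N-1)$, and $\Delta_{\psi_m}^2\le C\sqrt N$ by Lemma \ref{time}. $\Box$

\end{document}
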